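# Counting Euler Tours Is Hard Parameterized by Treewidth (and So Is Most of the Martin Polynomial)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting the Euler tours of an undirected graph is #P-complete, but it takes polynomial time on graphs of any fixed treewidth $k$. In the known algorithms the degree of the polynomial grows with $k$. We show that this is unavoidable: the problem is #W[1]-hard even when parameterized by treedepth, and it requires time $n^{\Omega(k)}$ under the Exponential-Time Hypothesis (ETH).

The number of Euler tours is the linear coefficient of the circuit partition polynomial $J(G;x)$, a form of the Martin polynomial. We classify the evaluation of this polynomial at every rational point $x$. If $x$ is an integer with $x\le1$, then evaluation is fixed-parameter tractable parameterized by treewidth. At every other point it is #W[1]-hard. Under ETH, the optimal running time is $n^{\Theta(xk)}$ for integers $x\ge2$ and $n^{\Theta(k^2)}$ for non-integers. The point $x=2$ corresponds to counting Eulerian orientations.

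## 1 Introduction

An *Euler tour* is a closed walk that uses every edge of a graph exactly once. In a directed graph the Euler tours can be counted in polynomial time by the BEST theorem [1]. For undirected graphs, Brightwell and Winkler [5] proved that the problem is #P-complete. Their reduction starts from counting Eulerian orientations, which Mihail and Winkler [16] had shown to be #P-complete.

This hardness has led to a study of graphs of small treewidth. Chebolu, Cryan, and Martin first handled generalized series-parallel graphs [6] and then proved the following.

**Theorem 1.1** (Chebolu, Cryan, and Martin [7])**.** *For every fixed $k$, the Euler tours of a graph of treewidth at most $k$ can be counted in polynomial time.*

Balaji and Datta [3] asked for the complexity of the problem on graphs of bounded treewidth. Together with Ganesan [4], they gave a parallel algorithm for every fixed width. These results leave open whether the problem is fixed-parameter tractable (FPT), that is, solvable in time $f(k)\cdot n^{O(1)}$. Such an algorithm does exist for many related quantities, including every evaluation of the Tutte polynomial [2, 18].

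We answer this question, and we do so for the whole graph polynomial to which the number of Euler tours belongs. Graphs may have loops and parallel edges, and $n$ denotes the number of vertices plus the number of edges.

**Definition 1.2** (Circuit Partition Polynomial)**.** A *transition system* $\tau$ of a graph $G$ partitions the half-edges at each vertex into pairs. Following the pairs splits $E(G)$ into closed trails, and $c(\tau)$ denotes their number. We set
$$J(G;x)=\sum_\tau x^{c(\tau)}.$$
The coefficient of $x$ is denoted by $\operatorname{et}(G)$.

The polynomial goes back to Martin [14] and Las Vergnas [13]; see [11] for its basic theory. The number $\operatorname{et}(G)$ counts the Euler tours up to starting point and direction. If all degrees are even, then $J(G;2)$ is the number of Eulerian orientations multiplied by $\prod_v(\deg(v)/2)!$.

**Our Results.** Our lower bounds hold for *treedepth*, the least height of a rooted forest on $V(G)$ in which the ends of every edge are in ancestor relation. Treedepth is at least pathwidth and treewidth, so the bounds also hold for these parameters, even if a decomposition is given. Hardness is with respect to parameterized Turing reductions.

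**Theorem 1.3.** *Counting the Euler tours of a simple graph is #W[1]-hard parameterized by the treedepth $k$. Assuming ETH, there is a $\delta>0$ such that the problem has no $f(k)\cdot n^{\delta k}$ time algorithm for any function $f$.*

The exponent has the right order, since time $n^{O(k)}$ suffices (Section 2). For the evaluations of $J$ there are three different behaviors.

**Theorem 1.4.** *Fix a rational number $x$. Given a graph $G$ with a tree decomposition of width $k\ge1$, we can compute $J(G;x)$ in time*

1. *$k^{O(k)}\cdot n^{O(1)}$ if $x$ is an integer and $x\le1$,*
2. *$n^{O(xk)}$ if $x$ is an integer and $x\ge2$,*
3. *$n^{O(k^2)}$ if $x$ is not an integer.*

**Theorem 1.5.** *In cases 2 and 3 of Theorem 1.4, computing $J(G;x)$ for simple graphs is #W[1]-hard parameterized by the treedepth $k$. Assuming ETH, there is a $\delta>0$, independent of $x$, such that for every function $f$ there is no $f(k)\cdot n^{\delta xk}$ time algorithm in case 2 and no $f(k)\cdot n^{\delta k^2}$ time algorithm in case 3.*

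In particular, counting Eulerian orientations is #W[1]-hard parameterized by treewidth. We determine the exponents only up to constant factors.

**Techniques.** For a positive integer $x$, the value $J(G;x)$ is a weighted sum over edge colorings with $x$ colors. It is also an expected product of inner products of random vectors in $\mathbb R^x$, a view studied by Moore and Russell [17]. In the coloring sum, a vertex of large degree can store one number for each pair of colors.

To read these numbers we invert the matrix of vertex weights, using signed weights that are later removed by interpolation. Marx, Sankar, and Schepper [15] use an inversion of this kind for counting antifactors, building on the gadget and interpolation methods of Curticapean and Marx [9].

The remaining difficulty is that colors have no meaning if $x$ is not a positive integer. We show that $r$ additional vertices simulate $r$ named colors, as long as none of $x,x-1,\dots,x-r+1$ lies in $\{0,-2,-4,\dots\}$. This condition explains the three cases.

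- Two colors are available exactly when $x$ is not an integer below $2$.
- At a non-integer any number of colors is available, so $O(k)$ vertices can store $k^2$ numbers.
- At $x=0$ the simulation of two colors fails only because of a simple pole. Cancelling this pole produces the number of Euler tours.

**Organization.** Section 2 collects three identities and gives the algorithms. Section 3 proves Theorem 1.5. Section 4 treats Euler tours.

## 2 Algorithms

For a number or variable $A$ and an integer $d\ge0$, define
$$w_A(d)=\begin{cases}A(A+2)\cdots(A+d-2)&\text{if $d$ is even,}\\0&\text{if $d$ is odd,}\end{cases}$$
where $w_A(0)=1$. For even $d$, we have $w_A(d)=0$ exactly if $A\in\{0,-2,\dots,2-d\}$.

The number $w_1(d)$ counts the pairings of $d$ objects, and it is the $d$th moment of a standard Gaussian variable. For even $d$, the number $w_q(d)$ is the $d$th moment of the length of a standard Gaussian vector in $\mathbb R^q$. Directly from the definition, for all $s,d\ge0$,
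$$w_1(2s+d)=w_1(2s)\,w_{2s+1}(d).\tag{1}$$

Given an edge coloring, $d_i(v)$ denotes the number of half-edges of color $i$ at $v$.

### 2.1 Three Identities

The following facts are known [11, 13, 17]. We include their short proofs. For $F\subseteq E(G)$, we write $J(F;x)$ for the polynomial of the subgraph with edge set $F$.

**Lemma 2.1.** *Let $G=(V,E)$ be a graph.*

1. *$J(G;x+y)=\sum_{F\subseteq E}J(F;x)\,J(E\setminus F;y)$.*
2. *If $q\ge0$ is an integer and some vertex has degree more than $2q$, then $J(G;-2q)=0$.*
3. *Let $x$ be a positive integer, and let $(z_v)_{v\in V}$ be independent standard Gaussian vectors in $\mathbb R^x$. Then*
$$J(G;x)=\sum_{\varphi\colon E\to[x]}\ \prod_{v\in V}\prod_{i\in[x]}w_1(d_i(v))=\mathbb E\prod_{uv\in E}\langle z_u,z_v\rangle .$$

*Proof.* For the first item, expand $(x+y)^{c(\tau)}$ by labeling each closed trail with $x$ or $y$. Let $F$ be the union of the trails labeled $x$.

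For the second item, let $v$ have degree $d>2q$. If $d$ is odd, there is no transition system. Otherwise, fix the pairings at all other vertices. The resulting trails link the half-edges at $v$ in pairs. A given half-edge at $v$ is paired either with its linked partner, which closes a trail, or with one of the other $d-2$ half-edges, which merges two trails. In both cases $d-2$ linked half-edges remain. By induction, summing over the pairings at $v$ contributes the factor $w_x(d)$, which vanishes at $x=-2q$.

For the third item, note that $J(G;1)=\prod_vw_1(\deg(v))$. Applying the first item repeatedly gives the sum over colorings. Expanding every inner product into coordinates turns the expectation into the same sum. ∎

### 2.2 The Dynamic Program

All our algorithms are special cases of one dynamic program. Fix an integer $a\ge0$ and a rational $y$. A *configuration* gives each edge a color from $[a]$ or leaves it uncolored, and it pairs the uncolored half-edges at every vertex. If the uncolored edges form $c$ closed trails, then its weight is
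$$y^{c}\prod_v\prod_{i\in[a]}w_1(d_i(v)).$$
By Lemma 2.1, the total weight of all configurations is $J(G;a+y)$. Regts and Sevenster [19] use a related splitting to express negative integer evaluations as partition functions.

**Lemma 2.2.** *Given a tree decomposition of width $k\ge1$, the total weight can be computed in time $n^{O(ak+k^2)}$. If $y=-2q$ for an integer $q\ge0$, then it can be computed in time*
$$(k+1)^{O(qk)}\cdot n^{O(1+k\max(a-1,0))}.$$
*Both bounds also hold if the color of one edge is prescribed.*

*Proof.* We use a nice tree decomposition with introduce edge nodes [10]. A partial configuration at a node fixes the status of the edges introduced below it and the pairings at the forgotten vertices. Its uncolored edges form closed trails and *open trails*, where an open trail ends as soon as it reaches the bag. Its weight accounts for the closed trails and for the forgotten vertices.

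The *state* of a partial configuration consists of

- the numbers $d_1(v),\dots,d_a(v)$ for each bag vertex $v$, and
- the number of open trails with ends $u$ and $v$, for all bag vertices $u,v$, possibly equal.

For each state we store the total weight of its partial configurations. The tables are computed as follows.

**Leaf and Introduce Vertex Nodes.** The empty state has weight $1$, and all counters of a new vertex are zero.

**Introduce Edge Node.** The edge either receives a permitted color or becomes a new open trail.

**Join Node.** For each pair of states of the children, we add the counters and multiply the weights. No trail is closed, since nothing has been paired at the bag vertices.

**Forget Node.** When $v$ is forgotten, we multiply by $\prod_iw_1(d_i(v))$ and pair the trail ends at $v$ in rounds. In each round, we choose one end at $v$ for each state that still has one, and go through its possible partners. Pairing the two ends of one trail removes it and contributes the factor $y$. Any other choice merges two open trails. After each round we add up the weights of equal states. There are at most $n$ rounds.

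The root holds the total weight. All numbers have polynomial length, and the time is polynomial in $n$ and the number of states, which is $n^{O(ak+k^2)}$.

Now let $y=-2q$. By Lemma 2.1(2), a set of uncolored edges with maximum degree more than $2q$ contributes zero in total. The uncolored degree of a bag vertex is its number of trail ends. Hence we can exclude exactly these sets by discarding all states with more than $2q$ ends at some vertex. This leaves $(k+1)^{O(qk)}$ possibilities for the open trails. Moreover, if $a\ge1$, then $d_a(v)$ is determined by the other counters and the number of half-edges introduced at $v$. The second bound follows. ∎

*Proof of Theorem 1.4.* In case 1, write $x=a-2q$ with $a\in\{0,1\}$ and $q\ge0$. In case 2, take $a=x$ and $y=0$. In case 3, take $a=0$ and $y=x$. Then apply Lemma 2.2. ∎

The same program recovers Theorem 1.1. Take $a=2$ and $y=-2$, and prescribe color $1$ for one edge. A transition system $\tau$ then contributes $(2-2)^{c(\tau)-1}$, so the total weight is $\operatorname{et}(G)$. Since we may assume $k\le n$, the running time is $n^{O(k)}$.

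## 3 Lower Bounds for the Circuit Partition Polynomial

We reduce from counting cliques, passing through an intermediate problem in which colors can be addressed by name.

**Definition 3.1** (Network)**.** An *$r$-network* $\Omega$ is a graph in which every edge has a *list* of one or two colors from $[r]$, and every vertex $v$ has *parameters* $A(v,1),\dots,A(v,r)$. Its value is
$$Z(\Omega)=\sum_\varphi\prod_v\prod_{i\in[r]}w_{A(v,i)}(d_i(v)),$$
where $\varphi$ ranges over the edge colorings that respect the lists. The network is *plain* if all parameters equal $1$.

The first lemma shows that plain networks are hard to evaluate.

**Lemma 3.2.** *Let $K\ge2$, and let $\ell,c\in[K]$ satisfy $\ell c\ge K$. The number of $K$-cliques of an $N$-vertex graph can be computed in time $(KN)^{O(1)}$ with an oracle for the values of plain $2\ell$-networks of treedepth at most $c+O(1)$.*

The second lemma expresses these values through $J$.

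**Lemma 3.3.** *There is a computable function $g$ such that the following holds. Given a plain $r$-network $\Omega$ of size $n$ and treedepth $k$, we can compute in time $g(r)\cdot n^{O(r)}$*

- *simple graphs $G_t$, each with at least one edge, size at most $g(r)\cdot n$, and treedepth at most $k+r+4$,*
- *rational numbers $\gamma_t$, and*
- *even integers $d_{t,1},\dots,d_{t,r}\ge0$ with $d_{t,1}>0$,*

*such that, as an identity of rational functions in $x$,*
$$Z(\Omega)=\sum_t\gamma_t\,\frac{J(G_t;x)}{\prod_{i=1}^rw_{x-i+1}(d_{t,i})}.\tag{2}$$

We first derive the lower bound from these lemmas. Counting $K$-cliques is #W[1]-hard [12]. We also use the standard ETH bound for cliques [8] in the following form: *assuming ETH, there is a $\delta_0>0$ such that, for every sufficiently large fixed $K$, a $K$-clique cannot be detected in time $O(N^{\delta_0K})$.* This form follows from the usual reduction [10], which turns 3-coloring of an $s$-vertex graph into finding a $K$-clique among at most $K\cdot3^{\lceil s/K\rceil}$ vertices.

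*Proof of Theorem 1.5.* Let $r=2\ell$. If $x$ is not an integer, or if $x\ge2\ell$, then no denominator in (2) vanishes. Lemmas 3.2 and 3.3 then count $K$-cliques in time $g'(\ell)(KN)^{C\ell}$ with an oracle for $J(\cdot\,;x)$. The queries have size at most $g'(\ell)(KN)^C$ and treedepth at most $k=2\ell+c+C$. Here $g'$ is computable and $C$ is an absolute constant.

The choice $\ell=1$ and $c=K$ is permitted in both cases of the theorem, and it proves #W[1]-hardness.

For the quantitative bounds, let $\delta=\delta_0/(10C)$ and let $K$ be large and fixed.

- If $x\ge2$ is an integer, choose $\ell=\lfloor x/2\rfloor\ge x/3$ and $c=\lceil K/\ell\rceil$. Then $xk\le3K+O_x(1)$.
- If $x$ is not an integer, choose $\ell=c=\lceil\sqrt K\rceil$. Then $k^2\le9K+O(\sqrt K)$.

In either case, an algorithm with the excluded running time would count $K$-cliques in time $O(N^{9C\delta K+O_x(\sqrt K)})$. For large $K$ the exponent is below $\delta_0K$, which contradicts ETH. ∎

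### 3.1 Encoding Cliques by Polynomials

This subsection and the next two prove Lemma 3.2. Let $\Gamma$ be a simple graph on $[N]$, where $N\ge2$, and set $D=KN$.

By Lagrange interpolation, we compute an integer polynomial $p(y,y')$ of degree less than $N$ in each variable such that, for $u,v\in[N]$,
$$p(u,v)=\begin{cases}((N-1)!)^2&\text{if }uv\in E(\Gamma),\\0&\text{otherwise.}\end{cases}$$
Its coefficients have $D^{O(1)}$ bits. The sum of $\prod_{a<b}p(y_a,y_b)$ over $(y_1,\dots,y_K)\in[N]^K$ is a known positive multiple of the number of $K$-cliques.

A network vertex cannot sum over $[N]$ directly. It will instead apply the linear functional $L$ on polynomials of degree at most $R$ given by
$$L(y^s)=w_1(2s)\,w_1(2R-2s).$$
The integer $R\ge2D$ is chosen below. One additional factor makes up for the difference.

**Claim 3.4.** *In time polynomial in $R$, we can compute an integer $\lambda>0$ and an integer polynomial $h$ of degree at most $D$, with coefficients of $D^{O(1)}\log R$ bits, such that*
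$$L(hP)=\lambda\sum_{u\in[N]}P(u)\qquad\text{for all $P$ of degree at most $D$.}$$

*Proof.* Let $\xi$ and $\eta$ be independent standard Gaussian variables. For every nonzero real polynomial $P$ of degree at most $D$,
$$L(P^2)=\mathbb E\big[\xi^{2R}P(\eta^2/\xi^2)^2\big]>0.$$
Hence the matrix $(L(y^{s+t}))_{0\le s,t\le D}$ is positive definite.

Divide this matrix by $w_1(2R-4D)$ and call the result $M$. Its entries are integers bounded by $(2R)^{2D}$. Let $b$ be the vector with entries $b_t=\sum_{u\in[N]}u^t$. We take $\det(M)M^{-1}b$ as the coefficient vector of $h$ and set $\lambda=\det(M)\,w_1(2R-4D)$. Cramer's rule gives integrality and the size bound. ∎

Let $\mathcal P$ be the list consisting of $p(y_a,y_b)$ for $a<b$ and $h(y_a)$ for $a\in[K]$. Write $L^{\otimes K}$ for the functional that applies $L$ to each variable. The product of the factors $p(y_a,y_b)$ has degree at most $D$ in each variable. By Claim 3.4,
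$$L^{\otimes K}\Big(\prod_{P\in\mathcal P}P\Big)\tag{3}$$
is therefore a known positive multiple of the number of $K$-cliques.

Every integer is a sum of distinct powers of $-2$, with a number of digits linear in its bit length. Thus we can write each $P\in\mathcal P$ as a sum of at most $T$ *terms*, each of which is a power of $-2$ times a monomial. Here $2\le T\le D^{O(1)}\log R$.

Each variable appears in $K$ members of $\mathcal P$. Its exponents in all terms therefore sum to at most $KTD$. Since $T$ grows only logarithmically with $R$, a sufficiently large fixed power $R=D^{O(1)}$ satisfies
$$R\ge KTD.\tag{4}$$

### 3.2 Construction of the Network

We build a $2\ell$-network whose parameters may involve a variable $\varepsilon$. All parameters that are not mentioned equal $1$. A *link* is a pair of parallel edges with the same list. Using $\ell c\ge K$, we assign a distinct pair $(i_a,j_a)\in[\ell]\times[c]$ to each variable $y_a$.

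**Registers.** There are $c$ register vertices. The variable $y_a$ uses the colors $2i_a-1$ and $2i_a$ at register $j_a$.

**Copy Vertices.** Every term of every $P\in\mathcal P$ has a copy vertex, with parameter $\varepsilon$ for colors $1$ and $2$. All edges at this vertex will have the list $\{1,2\}$.

**Selectors.** Every $P\in\mathcal P$ has a selector, joined by one link to the copy vertex of each of its terms. We add loops with list $\{1\}$ until the selector has degree $2T$. Its parameter is $2-2T$ for color $1$ and $-2$ for color $2$.

**Weight Vertices.** For each factor $-2$ of a term, we join its copy vertex by a link to a new vertex with parameter $-2$ for color $2$.

**Converters.** A converter has two links, with lists $\{\alpha,\beta\}$ and $\{\alpha,\beta'\}$ for three distinct colors. Its parameter is $-2$ for the shared color $\alpha$, and $\varepsilon$ for $\beta$ and $\beta'$.

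**Cables.** For each factor $y_a$ of a term, counted with multiplicity, a cable joins the copy vertex to register $j_a$. If $i_a=1$, the cable is one link with list $\{1,2\}$. Otherwise it is a path of three links with lists
$$\{1,2\},\qquad\{1,2i_a\},\qquad\{2i_a-1,2i_a\},$$
whose two inner vertices are converters.

Finally, for each $a$, we add loops with list $\{2i_a-1\}$ at register $j_a$ until the cables and loops of $y_a$ number exactly $R$. This is possible by (4). Call the resulting network $\Omega$, and let $q$ be the total number of copy vertices and converters.

**Claim 3.5.** *The coefficient of $\varepsilon^q$ in $Z(\Omega)$ is a known nonzero multiple of (3).*

*Proof.* A copy vertex of degree $2s$ has weight $w_\varepsilon(d_1)w_\varepsilon(d_2)$. If all its edges have the same color, this equals $2^{s-1}(s-1)!\,\varepsilon+O(\varepsilon^2)$, regardless of which color it is. Otherwise the weight is divisible by $\varepsilon^2$.

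At a converter, the colors $\beta$ and $\beta'$ must each occur an even number of times. Hence both links are monochromatic in any coloring of nonzero weight. The four possibilities are:

| colors of the two links | $(\alpha,\alpha)$ | $(\alpha,\beta')$ | $(\beta,\alpha)$ | $(\beta,\beta')$ |
|---|---|---|---|---|
| weight | $0$ | $-2\varepsilon$ | $-2\varepsilon$ | $\varepsilon^2$ |

The weight of each of these $q$ vertices is thus always divisible by $\varepsilon$. A coloring contributes to the coefficient of $\varepsilon^q$ only if every copy vertex is monochromatic and every converter has its shared color on exactly one link. For all such colorings, the $q$ vertices contribute the same nonzero constant.

Call a term *selected* if its copy vertex has color $2$. The set of selected terms determines the whole coloring. A cable with two converters has the colors $2,1,2i_a$ if its term is selected, and the colors $1,2i_a,2i_a-1$ otherwise. So every cable of $y_a$ reaches its register with color $2i_a$ exactly if its term is selected. This also holds when $i_a=1$.

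If $j$ terms of $P$ are selected, then the selector of $P$ has weight
$$w_{2-2T}(2T-2j)\cdot w_{-2}(2j).$$
The first factor vanishes for $j=0$, and the second vanishes for $j\ge2$. For $j=1$ the product is a nonzero constant. Hence exactly one term of each polynomial is selected.

A weight vertex contributes $-2$ if its term is selected and $1$ otherwise. Let $s_a$ be the exponent of $y_a$ in the product of the selected terms. Variables at the same register use disjoint colors, so the registers contribute
$$\prod_{a\in[K]}w_1(2s_a)\,w_1(2R-2s_a)=\prod_{a\in[K]}L(y^{s_a}).$$
Summing over all choices of one term per polynomial gives (3), multiplied by the constants above. ∎

The network has size $(KN)^{O(1)}$. To bound its treedepth, delete the $c$ registers. Each remaining component contains one selector. After deleting it, each component contains one copy vertex. After deleting that vertex, each component has at most two vertices. The treedepth is thus at most $c+4$.

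### 3.3 Removing the Parameters

*Proof of Lemma 3.2.* Let $m$ be the number of edges of $\Omega$. Apart from $1$, only the parameters $-2$, $2-2T$, and $\varepsilon$ occur. We treat all three as variables. Then $Z(\Omega)$ is a polynomial of total degree at most $m$, so it can be interpolated from its values on the grid $\{1,3,\dots,2m+1\}^3$.

Consider a point of this grid. Whenever a vertex $v$ has parameter $2s+1$ for color $i$, we add $s$ loops with list $\{i\}$ at $v$ and reset the parameter to $1$. By (1), this multiplies the value by the known positive number $w_1(2s)$. The result is a plain network of polynomial size and unchanged treedepth, which we pass to the oracle.

After interpolating, we substitute $-2$ and $2-2T$ for the first two variables and extract the coefficient of $\varepsilon^q$. By Claim 3.5, this yields (3) and hence the number of $K$-cliques. ∎

### 3.4 Removing the Lists

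It remains to prove Lemma 3.3. We first establish (2) for all integers $x\ge r$, where Gaussian vectors are available. Fix such an $x$, and let $e_1,\dots,e_x$ be the standard basis of $\mathbb R^x$.

Let $H$ be a graph with distinguished vertices $v_1,\dots,v_r$ of even degree, called *terminals*. For $0\le i\le r$, define
$$\Pi_i(H)=\mathbb E\prod_{uv\in E(H)}\langle z_u,z_v\rangle,$$
where the vectors are independent and distributed as follows:

- $z_{v_j}=e_j$ for $j\le i$;
- $z_{v_j}$ is standard Gaussian in the span of $e_{i+1},\dots,e_x$ for $j>i$;
- $z_v$ is standard Gaussian in $\mathbb R^x$ for every other vertex $v$.

By Lemma 2.1(3), we have $\Pi_0(H)=J(H;x)$. In $\Pi_r(H)$, each terminal stands for one fixed color. The following claim lets us fix the terminals one at a time.

**Claim 3.6.** *Let $H$ have $m$ edges, and let $i\in[r]$. Obtain $H_s$ from $H$ by adding $2s$ parallel edges between $v_i$ and each $v_j$ with $j>i$. There are rational numbers $\gamma_0,\dots,\gamma_m$, independent of $x$ and computable in time polynomial in $m+r$, such that*
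$$\Pi_i(H)=\sum_{s=0}^m\gamma_s\,\frac{\Pi_{i-1}(H_s)}{w_{x-i+1}(\deg_{H_s}(v_i))}.$$

*Proof.* Consider $\Pi_{i-1}(H_s)$. The vector $z_{v_i}$ is standard Gaussian in the span $U$ of $e_i,\dots,e_x$, so its length and direction are independent. The integrand is homogeneous of degree $\deg_{H_s}(v_i)$ in this vector. Its length therefore contributes the factor $w_{x-i+1}(\deg_{H_s}(v_i))$.

An orthogonal transformation of $U$, extended by the identity on $U^\perp$, preserves all inner products and the distributions of all other vectors. Hence we may replace the direction of $z_{v_i}$ by $e_i$.

For $j>i$, write $z_{v_j}=t_je_i+z'_j$. Here $t_j$ is a standard Gaussian variable, and $z'_j$ is an independent standard Gaussian vector in the span of $e_{i+1},\dots,e_x$. The added edges contribute $\prod_{j>i}t_j^{2s}$.

Now average the product over the edges of $H$ with respect to everything except the $t_j$. The result is a polynomial
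$$\Phi(t)=\sum_{\mathbf d}\Phi_{\mathbf d}\prod_{j>i}t_j^{d_j}$$
of total degree at most $2m$. It does not depend on $s$, and $\Phi(0)=\Pi_i(H)$. Taking the expectation over the $t_j$ and using (1), we obtain
$$\Pi_{i-1}(H_s)=w_{x-i+1}(\deg_{H_s}(v_i))\cdot w_1(2s)^{r-i}\cdot Q(2s+1),$$
where
$$Q(A)=\sum_{\mathbf d}\Phi_{\mathbf d}\prod_{j>i}w_A(d_j).$$

The polynomial $Q$ has degree at most $m$. Since $w_0(d)=0$ for all $d>0$, we have $Q(0)=\Phi(0)=\Pi_i(H)$. Lagrange interpolation expresses $Q(0)$ through $Q(1),Q(3),\dots,Q(2m+1)$, with coefficients that depend only on $m$. Dividing these coefficients by $w_1(2s)^{r-i}$ gives the numbers $\gamma_s$. ∎

*Proof of Lemma 3.3.* We turn $\Omega$ into a graph $H$ as follows.

- Add terminals $v_1,\dots,v_r$, and put one loop at $v_1$.
- Replace each edge $uu'$ with list $\{i\}$ by the two edges $uv_i$ and $u'v_i$.
- Subdivide each edge with list $\{i,j\}$ twice, and join both new vertices to $v_i$ and to $v_j$.

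All terminals have even degree, and $v_1$ has positive degree.

We show that $\Pi_r(H)=Z(\Omega)$. Expanding the inner products writes $\Pi_r(H)$ as a sum over colorings $E(H)\to[x]$ in which every edge at $v_i$ has color $i$. Terminals have weight $1$, and every other vertex $v$ has weight $\prod_iw_1(d_i(v))$.

A subdivision vertex already has one edge of color $i$ and one of color $j$. Its weight is $1$ if its two remaining edges have the colors $i$ and $j$ in some order, and $0$ otherwise. A subdivided edge is therefore colored $i,j,i$ or $j,i,j$, and it acts on its ends like one edge with list $\{i,j\}$. Edges with a list of size one are clearly simulated correctly. Thus $\Pi_r(H)=Z(\Omega)$ for every integer $x\ge r$.

Next, apply Claim 3.6 for $i=r,r-1,\dots,1$, each time to all graphs produced so far. Every round preserves the parities of the degrees and multiplies the number of edges by at most $2r$. If $H$ has $m$ edges, then we obtain at most $((2r)^rm+1)^r$ graphs, each with at most $(2r)^rm$ edges.

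Since $\Pi_0=J$, the resulting equation has the form (2). The number $d_{t,1}$ is the degree of $v_1$ in the final graph, so it is positive. None of the graphs, coefficients, or degrees depends on $x$. Both sides of (2) are rational functions of $x$ that agree at all integers $x\ge r$. Hence they are identical.

Finally, we subdivide every edge of every resulting graph twice. This makes the graph simple and does not change $J$.

Subdividing edges twice raises the treedepth by at most $2$, because the two new vertices of an edge can be placed below its deeper end. We have done this two times. All other new edges are incident to one of the $r$ terminals. The treedepth is therefore at most $k+r+4$. ∎

## 4 Lower Bound for Counting Euler Tours

Theorem 1.5 does not cover Euler tours, which are given by the derivative of $J$ at the easy point $x=0$. However, with two colors the denominators in (2) vanish only to first order at this point.

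**Lemma 4.1.** *For $r=2$, the output of Lemma 3.3 satisfies*
$$Z(\Omega)=\sum_t\gamma_t\,\frac{\operatorname{et}(G_t)}{w_2(d_{t,1}-2)\,w_{-1}(d_{t,2})},$$
*and all denominators are nonzero.*

*Proof.* Since $d_{t,1}\ge2$, we have $w_x(d_{t,1})=x\cdot w_{x+2}(d_{t,1}-2)$. Thus (2) becomes
$$Z(\Omega)=\sum_t\gamma_t\,\frac{J(G_t;x)/x}{w_{x+2}(d_{t,1}-2)\,w_{x-1}(d_{t,2})}.$$

Each $G_t$ has an edge, so $J(G_t;x)$ has no constant term. The numerator is therefore a polynomial whose value at $x=0$ is $\operatorname{et}(G_t)$. At $x=0$, the first factor of the denominator is a product of positive even numbers and the second is a product of odd numbers. Both are nonzero, so we may substitute $x=0$. ∎

*Proof of Theorem 1.3.* Apply Lemma 3.2 with $\ell=1$ and $c=K$, and answer its queries by Lemmas 3.3 and 4.1. This counts the $K$-cliques of an $N$-vertex graph in time $(KN)^{O(1)}$, using an oracle for the number of Euler tours of simple graphs of treedepth $K+O(1)$. Hence counting Euler tours is #W[1]-hard.

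An $f(k)\cdot n^{\delta k}$ time algorithm would count $K$-cliques in time $O(N^{C\delta K+O(1)})$ for every fixed $K$, where $C$ is an absolute constant. For $\delta<\delta_0/C$ and large $K$, this contradicts ETH. ∎
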